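\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{No-resonance in the mixed-field Ising chain via transcendental fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all rational linear relations among the energy levels of the open Ising chain on $n\geq 8$ spins in a uniform magnetic field whose two components are algebraically independent. For even $n$ the no-resonance conditions of all orders hold. For odd $n$ they hold exactly for the orders below $2^{(n-1)/2}(2^{n-1}-1)$, and an extra field at one end removes the remaining resonances. These conditions are commonly assumed for chaotic spin chains, and were previously proved for generic Hamiltonians with independent couplings at every site. Our results give explicit examples with no disorder.
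\end{abstract}

\section{Introduction}

The long-time behavior of an isolated quantum system is governed by the additive relations among its energy levels. Since von Neumann~\cite{vN}, theorems on equilibration have assumed that the levels and their differences are non-degenerate~\cite{Reimann,LPSW}. More recent results on Hilbert-space ergodicity~\cite{Mark} and on the growth of circuit complexity~\cite{LPC} need the following hierarchy of assumptions.

\begin{definition}
A Hermitian matrix with eigenvalues $E_1,\dots,E_D$, listed with multiplicity, satisfies the \emph{$k$-th no-resonance condition} if
\[ E_{i_1}+\dots+E_{i_k}=E_{j_1}+\dots+E_{j_k} \]
holds only when $(j_1,\dots,j_k)$ is a permutation of $(i_1,\dots,i_k)$. It is \emph{spectrally ergodic} if it satisfies this condition for every $k$.
\end{definition}

Chaotic spin chains are widely expected to satisfy these conditions~\cite{Mark,RP}, but for a concrete model even the case $k=1$ is difficult, as Shiraishi and Tasaki point out~\cite{ST}. That case has been proved for some free fermion rings of prime length~\cite{KLW,ST}. Free fermions, however, violate the second condition. Huang~\cite{Huang} proved the second condition for almost every local Hamiltonian, and Lee, Pilatowsky-Cameo and Choi~\cite{LPC} recently proved that almost every local Hamiltonian is spectrally ergodic. In both results every local term has its own independent coefficient, so all models with uniform couplings lie in a null set about which nothing is asserted. Systems with symmetries are listed as an open direction in~\cite{LPC}.

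We study the standard example of a chaotic chain, the \emph{mixed-field Ising chain}
\[ H=H(J,g,h)=-J\sum_{j=1}^{n-1}Z_jZ_{j+1}-g\sum_{j=1}^nX_j-h\sum_{j=1}^nZ_j \]
on the full space $(\C^2)^{\otimes n}$, where $X_j,Y_j,Z_j$ are the Pauli matrices at site $j$. For $Jgh\ne0$ it is non-integrable, in the sense that it has no nontrivial local conserved quantities~\cite{Chiba}. To our knowledge, it has not been shown to satisfy even the second no-resonance condition for arbitrarily large $n$, at any values of the couplings.

We settle the no-resonance problem for this chain when $n\geq8$, $J=1$, and $g,h$ are algebraically independent. If $n$ is even, $H$ is spectrally ergodic. If $n$ is odd, the $k$-th condition holds if and only if $k<2^{(n-1)/2}(2^{n-1}-1)$. A third independent field, acting on the first spin only, makes the chain spectrally ergodic for every $n\geq 8$. The precise statements are Theorems~\ref{thm:main} and~\ref{thm:boundary}. They also give examples with rational couplings, and they imply the genericity result of~\cite{LPC} on every lattice with at least eight sites and a Hamiltonian path (Corollaries~\ref{cor:rational} and~\ref{cor:family}).

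Our starting point is the method by which Eisenberg, Kempton and Lippner~\cite{EKL}, extending~\cite{KLY}, obtain pretty good state transfer of a single excitation on a graph. They split the characteristic polynomial into even and odd factors, make these irreducible with a transcendental potential, and apply the field trace to an integer relation among the eigenvalues. This controls the sum of the coefficients over each factor. To control each coefficient we take the trace to the field generated by one eigenvalue (Theorem~\ref{thm:trace}), and for that we need much more than irreducibility. The main work is Theorem~\ref{thm:group}, which shows that the Galois group contains the alternating group on the roots of each factor. We prove it by continuing the levels around branch points in the complex couplings. This way of viewing a spectrum goes back to Bender and Wu~\cite{BW}; branch points of the free Ising chain are studied in~\cite{HB}.

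\section{Preliminaries}

Throughout, $n\geq8$ and $N=n+1$. The trace $\Tr P$ of a polynomial is the sum of its roots. We write $T_m$ and $U_m$ for the Chebyshev polynomials.

\subsection{Symmetries}

Let $R$ be the operator that reverses the order of the spins. It commutes with $H$, so the characteristic polynomial of $H$ factors as $\phi=P_+P_-$ according to the eigenvalue $\pm1$ of $R$. The degrees are
\[ d_\pm=2^{n-1}\pm2^{\lceil n/2\rceil-1}. \]
Conjugation by $\prod_jX_j$ changes the sign of $h$, and conjugation by $\prod_jZ_j$ changes the sign of $g$. Both commute with $R$, so the coefficients of $P_\pm$ lie in $\Q[J,g^2,h^2]$. We call an operator \emph{even} or \emph{odd} if it commutes or anticommutes with $\prod_jX_j$.

\begin{lemma}\label{lem:tr}
If $n$ is even, $\Tr P_\pm=\mp2^{n/2-1}J$. If $n$ is odd, $\Tr P_\pm=0$.
\end{lemma}

\begin{proof}
As $\Tr H=0$, we have $\Tr P_\pm=\pm\frac12\Tr(HR)$. The trace of a Pauli string times $R$ factors over the orbits of $j\mapsto n+1-j$, and vanishes if some orbit carries exactly one non-identity factor. The only term of $H$ that survives is the central bond for even $n$, which contributes $-2^{n/2}J$.
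\end{proof}

\subsection{The free chain}

We recall the solution of $H_0=H(J,g,0)$ for $J,g>0$~\cite{LSM,Pfeuty}. The Majorana operators $\alpha_j=X_1\cdots X_{j-1}Z_j$ and $\beta_j=X_1\cdots X_{j-1}Y_j$ satisfy $i\alpha_j\beta_j=X_j$ and $i\alpha_{j+1}\beta_j=-Z_jZ_{j+1}$. Thus $H_0=-i\sum B_{jl}\alpha_j\beta_l$, where $B$ is the $n\times n$ matrix with $g$ on the diagonal and $-J$ just below it. Take a singular value decomposition $B=\sum\eps_ku_kv_k^T$ with $0<\eps_1<\dots<\eps_n$. The $\eps_k$ are distinct because $BB^T$ is a Jacobi matrix. Put
\[ \tilde\alpha_k=\sum_ju_k(j)\alpha_j,\qquad\tilde\beta_k=\sum_jv_k(j)\beta_j,\qquad\NN_k=\tfrac12(1-i\tilde\alpha_k\tilde\beta_k). \]
The $\NN_k$ are commuting even projections and $H_0=\sum\eps_k(2\NN_k-1)$. Let $\Omega$ be the set of subsets of $\{1,\dots,n\}$. There is an orthonormal basis $(\psi_A)_{A\in\Omega}$ with $\NN_k\psi_A=1_A(k)\psi_A$, and the energy of $\psi_A$ is
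\[ E_A=\sum_{k\in A}\eps_k-\sum_{k\notin A}\eps_k. \]
Write $\eps_k^2=g^2+J^2-2gJc_k$. Expanding $\det(BB^T-\eps^2I)$ shows that the $c_k$ are the roots of
\begin{equation}\label{eq:secular}
gU_n(c)=JU_{n-1}(c).
\end{equation}
We use two limits, both with $t\to0^+$.

\emph{Weak coupling: $g=1$, $J=t$.} Put $\theta_k=k\pi/N$ for $1\le k\le n$. The matrix $(BB^T-I)/t$ is linear in $t$, and at $t=0$ it is minus the adjacency matrix of a path. So $\eps_k=1-t\cos\theta_k+O(t^2)$, and $u_k,v_k$ can be taken analytic at $t=0$ with common value $\varphi_k(x)=\sqrt{2/N}\sin(x\theta_k)$. Then $\psi_A$ can be taken analytic too. At $t=0$ it is the Slater determinant of the $\varphi_k$, $k\in A$, for the fermions with occupation numbers $\nu_x=(1-X_x)/2$.

\emph{Weak field: $J=1$, $g=t$.} Put $\theta_k=(k-1)\pi/n$ for $2\leq k\leq n$. First order perturbation theory for $B^TB$ gives, for these $k$,
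\[ \eps_k=1-t\cos\theta_k+O(t^2),\qquad \lim v_k(x)=-\lim u_k(x+1)=\chi_k(x):=\sqrt{2/n}\sin(x\theta_k)\quad(1\leq x<n). \]
So $\NN_k$ tends to the occupation number of the mode $\chi_k$ for fermions on the $n-1$ bonds. These fermions are the domain walls: their occupation numbers are $(1+i\alpha_{x+1}\beta_x)/2=(1-Z_xZ_{x+1})/2$. Since $\det B=t^n$, the remaining mode has $\eps_1=t^n(1+O(t))$.

In either limit let $m_j(A)=\sum_{k\in A}\cos^j\theta_k$, where at weak field we require $1\notin A$. Among such sets, those of different sizes have different limiting energies. For sets of equal size we have the following, which is proved in the Appendix.

\begin{lemma}\label{lem:gaps}
In either limit, let $A\neq A'$ have the same size, and let $\delta=\delta(A,A')$ be the least $j$ with $m_j(A)\neq m_j(A')$. Then $\delta\leq|A\setminus A'|$ and
\[ E_A-E_{A'}=\kappa_\delta\,\big(m_\delta(A)-m_\delta(A')\big)\,t^\delta+O(t^{\delta+1}), \]
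where $\kappa_\delta\neq0$ depends on $A,A'$ only through $\delta$. In particular, the functions $E_A$, $A\in\Omega$, are distinct.
\end{lemma}

\begin{definition}
The \emph{charge} $q(A)$ is the number of odd elements of $A$ minus the number of even elements. A \emph{layer} consists of all sets of a given charge. The \emph{block} $\BB_j$ consists of all sets of charge $2j$ or $2j+1$. We write $\hat A$ for the symmetric difference of $A$ and the set of even numbers in $\{1,\dots,n\}$, so that $|\hat A|=q(A)+\lfloor n/2\rfloor$.
\end{definition}

Reflection multiplies $\varphi_k$ by $(-1)^{k-1}$ and reverses the order of the particles. If $A$ has $p$ elements of which $b$ are even, the weak coupling limit and continuity therefore give
\begin{equation}\label{eq:R}
R\psi_A=(-1)^{p(p-1)/2+b}\psi_A=(-1)^{q(q-1)/2}\psi_A,\qquad q=q(A)=p-2b.
\end{equation}
So the roots of $P_+$ are labeled by $\Omega_+=\bigcup_{j\text{ even}}\BB_j$, and those of $P_-$ by $\Omega_-=\bigcup_{j\text{ odd}}\BB_j$.

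\subsection{Monodromy}

By Lemma~\ref{lem:gaps} the discriminant of $\phi$ is not identically zero. Let $G$ be the group of permutations of the roots obtained by continuation along loops in the space of triples $(J,g^2,h^2)\in\C^3$ that avoid its zero set. This is the Galois group of $\phi$ over $\C(J,g^2,h^2)$; see~\cite{Harris}.

We base all loops at points with $J,g>0$ and $h=0$, so that $G\leq\Sym(\Omega_+)\times\Sym(\Omega_-)$. This subgroup does not depend on the base point. Indeed, the $E_A$ are holomorphic in a complex neighborhood of the quadrant $J,g>0$, and any two base points can be joined there while keeping the roots distinct.

\begin{lemma}\label{lem:Sn}
$G$ contains $S_n$, acting on $\Omega$ by $\hat A\mapsto\sigma(\hat A)$. The orbits of this action are the layers.
\end{lemma}

\begin{proof}
Set $g=1$, $h=0$. By \eqref{eq:secular}, the $c_k$ form the fiber over $J$ of the degree $n$ rational function $\tau=U_n/U_{n-1}$. Its poles, including the one at infinity, are simple, and by interlacing it has no real critical point. The identities $(1-c^2)U_n'=(n+1)U_{n-1}-ncU_n$ and $(1-c^2)U_{n-1}'=(n+1)cU_{n-1}-nU_n$ give
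\[ (1-c^2)\tau'=n+1-(2n+1)c\tau+n\tau^2. \]
Hence at a critical point $\tau\neq0$, the point $c$ is determined by the value $\tau$, and $(1-c^2)\tau''=-(2n+1)\tau\neq0$. So the monodromy group of $\tau$ is generated by transpositions. It is also transitive, so it is $S_n$.

Let $R_0$ be the $n\times n$ matrix that reverses the coordinates. Then $BR_0$ is symmetric with square $BB^T$, so it has eigenvectors $u_k$ with eigenvalues $\omega_k=\pm\eps_k$. The signs are constant for $J>0$, and letting $J\to0$ shows that $\omega_k=(-1)^{k-1}\eps_k$. Continuation in $J$ permutes the eigenvalues $\omega_k$, and it permutes them as it does the $c_k$, since $\omega_k^2=1+J^2-2Jc_k$. Finally, $E_A=\sum_{k\in\hat A}\omega_k-\sum_{k\notin\hat A}\omega_k$.
\end{proof}

\subsection{Linear relations}

The next theorem is a variant of the field trace argument of~\cite{EKL,KLY}. The underlying fact, that double transitivity rules out nontrivial linear relations among conjugates, is classical.

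\begin{theorem}\label{thm:trace}
Let $P_1\cdots P_s$ be a polynomial without repeated roots, where each $P_i$ has degree at least $4$ and coefficients in a field $\F\leq\C$. Suppose its Galois group contains the product of the alternating groups on the roots of the $P_i$. If $\sum_\lambda\ell_\lambda\lambda=0$, where $\lambda$ runs over the roots and $\ell_\lambda\in\Q$, then $\ell$ is constant on the roots of each $P_i$.
\end{theorem}

\begin{proof}
Enlarging $\F$ inside the splitting field $K$, we may assume that the group equals this product. Fix a root $\lambda$ of $P_1$. Let $d=\deg P_1$, and let $L$ be the sum of $\ell$ over the roots of $P_1$. The stabilizer of $\lambda$ is transitive on the other roots of $P_1$ and on the roots of each other $P_i$. So the normalized trace $[K:\F(\lambda)]^{-1}\Tr_{K/\F(\lambda)}$ fixes $\lambda$, sends the other roots of $P_1$ to $(\Tr P_1-\lambda)/(d-1)$, and sends all remaining roots into $\F$. Applying it to the relation gives
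\[ \Big(\ell_\lambda-\frac{L-\ell_\lambda}{d-1}\Big)\lambda\in\F. \]
As $\lambda\notin\F$, we get $\ell_\lambda=L/d$. The other factors are treated in the same way.
\end{proof}

\section{Longitudinal perturbation}

We now turn on the field $h$ and prove the following.

\begin{theorem}\label{thm:group}
$G$ contains $\Alt(\Omega_+)\times\Alt(\Omega_-)$.
\end{theorem}

The weak field limit will connect the two layers of each block and supply permutations of small support. A trace computation at weak coupling will then connect the blocks.

\subsection{Connecting layers}

In this subsection and the next, $S$ denotes a subset of $\{2,\dots,n\}$. Let $M_S$ be the expectation of $\sum_jZ_1Z_j$ when the domain walls occupy the modes $\chi_k$, $k\in S$. The operator $Z_1Z_j$ is the parity of the number of walls to the left of $j$. So the Cauchy--Binet formula gives
\begin{equation}\label{eq:M}
M_S=\sum_{j=1}^n\det\big(\langle\chi_k,O_j\chi_l\rangle\big)_{k,l\in S},
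\end{equation}
where $O_j$ is the diagonal matrix on $\C^{n-1}$ with entries $-1$ for $x<j$ and $1$ for $x\geq j$. For a family $\cS$ of such sets, let $\rho_\cS$ be the product of the transpositions $(S,\,S\cup\{1\})$ over $S\in\cS$.

\begin{lemma}\label{lem:flip}
Let $\mu>0$ and $\cS_\mu=\{S:|M_S|=\mu\}$. Then $\rho_{\cS_\mu}\in G$, and it is realized by a loop in $h$ alone. Every member of $\cS_\mu$ has even charge, so $\rho_{\cS_\mu}$ preserves each block.
\end{lemma}

\begin{proof}
Put $J=1$, $g=t$ and $h=\eta t^n$, with $\eta$ in a fixed complex disc. At $h=0$ the levels form pairs $E_S,E_{S\cup\{1\}}$ at distance $2\eps_1\sim2t^n$. By Lemma~\ref{lem:gaps}, different pairs are at least a constant times $t^{n/2}$ apart. The perturbation $-h\sum Z_j$ has norm $O(t^n)$. So the pairs stay separated, and in the Schur complement on one pair the other pairs contribute $O(t^{3n/2})$.

As $t\to0$, the plane spanned by $\psi_S$ and $\psi_{S\cup\{1\}}$ tends to the plane in which the walls occupy exactly the modes in $S$. The compression of $\sum Z_1Z_j$ to this plane is the scalar $M_S$. The odd involution $Z_1=\alpha_1$ preserves the plane, and $\psi_S,\psi_{S\cup\{1\}}$ have opposite eigenvalues under $\prod X_j$. Since $\sum Z_j=Z_1\sum Z_1Z_j$, the block of $H$ on the pair is, up to a scalar shift and a choice of phases,
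\[ t^n\begin{pmatrix}-1&-\eta M_S\\-\eta M_S&1\end{pmatrix}+o(t^n). \]
Thus the squared difference $D_S(\eta)$ of the two eigenvalues is holomorphic, and $D_S/(4t^{2n})\to1+\eta^2M_S^2$ uniformly.

Choose a loop based at $\eta=0$ that avoids all the points $\pm i/M_S$, and winds once around $i/\mu$ and around none of the others. For small $t$ the winding number of $D_S$ along it is $1$ if $|M_S|=\mu$, and $0$ otherwise. So the loop induces $\rho_{\cS_\mu}$. The last claim follows from \eqref{eq:R}, because $G$ preserves $\Omega_\pm$.
\end{proof}

\begin{lemma}\label{lem:M}
The numbers $M_S$ have the following properties.
\begin{enumerate}
\item $M_\emptyset=n$, and $|M_S|\leq n-2$ for $S\neq\emptyset$. If $|S|\geq n-3$, then $|M_S|\leq3$.
\item If $|S|$ is even and all elements of $S$ have the same parity, then $M_S>0$.
\item There is a set $S_*$ consisting of two even numbers with $M_{S_*}>3$.
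\end{enumerate}
\end{lemma}

\begin{proof}
$M_S$ is an average of $\sum_jZ_1Z_j$ over spin configurations with $|S|$ walls. If there is a wall, this sum has absolute value at most $n-2$. If at most two bonds have no wall, the configuration consists of at most three alternating segments, and the sum has absolute value at most $3$. This proves 1.

Under $x\mapsto n-x$ the mode $\chi_k$ is symmetric for even $k$ and antisymmetric for odd $k$. The compression of $O_j$ to the symmetric or the antisymmetric vectors is diagonal in the basis $e_x\pm e_{n-x}$, with entries $\frac12(O_j(x,x)+O_j(n-x,n-x))$. An entry $-1$ requires $n<2j$ and an entry $1$ requires $n\geq2j$, so the compression is semidefinite. For $S$ as in 2, every term of \eqref{eq:M} is therefore nonnegative, and the first term is $1$.

The symmetric subspace has dimension $r=\lfloor n/2\rfloor\geq4$. For $j\leq r$, the compressions of $O_j$ and of $-O_{n+1-j}$ to it are projections of rank $r-j+1$. Summing their $2\times2$ principal minors, we find that the average of $M_S$ over the pairs of even numbers is at least
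\[ \binom r2^{-1}\cdot2\sum_{j=1}^r\binom{r-j+1}2=\frac{2(r+1)}3>3.\qedhere \]
\end{proof}

Every block with two nonempty layers contains a set $S$ as in part 2. Hence \emph{the orbits of the group generated by $S_n$ and the $\rho_{\cS_\mu}$ are the blocks}.

\subsection{Finding 3-cycles}

We use a standard fact: if a permutation group contains $\Alt(\CC)$ and $\Alt(\CC')$ for intersecting sets $\CC,\CC'$ of size at least $3$, then it contains $\Alt(\CC\cup\CC')$.

\begin{lemma}\label{lem:3cycle}
$G$ contains $\Sym(\BB_0)$ and $\Alt(\BB_{-1})$.
\end{lemma}

\begin{proof}
Join $A$ and $A'$ in the two layers of a block when $\hat A\subset\hat A'$. This graph is connected, and $S_n$ is transitive on its edges. By Lemma~\ref{lem:M}, $\rho_{\cS_n}$ is the transposition $(\emptyset,\{1\})$, so its conjugates generate $\Sym(\BB_0)$. Similarly, for $\BB_{-1}$ it suffices to find a 3-cycle in $G$ whose support contains the edge $\{S_*,S_*\cup\{1\}\}$ and lies in this block.

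Let $S_{n-1}\leq S_n$ be the stabilizer of $1$, and let $\mathfrak S$ be the collection of all $S_{n-1}$-translates of the families $\cS_\mu$. By conjugation, $\rho_\cS\in G$ for every $\cS\in\mathfrak S$. Call two sets equivalent if they belong to the same members of $\mathfrak S$. The equivalence classes are permuted by $S_{n-1}$.

We claim that $S_*$ is alone in its class. Every $S$ in this class has $|M_S|>3$, so $|S|<n-3$. In particular $S$ is not the complement of $S_*$ in $\{2,\dots,n\}$. If $S\neq S_*$, then $\hat S$ and $\hat S_*$ thus define different partitions of $\{2,\dots,n\}$, the second having two nonempty parts. Some part of the first partition meets both parts of the second, so the stabilizers of $S$ and $S_*$ generate $S_{n-1}$. The class then contains all subsets of $\{2,\dots,n\}$ of charge $-2$. One of these is obtained from $\{2,\dots,n\}$ by deleting one or two odd elements. It has size at least $n-3$, a contradiction.

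Now let $\sigma=(1\,2)\in S_n$. Group $\Omega$ into quadruples, whose hatted sets are $T$, $T\cup\{1\}$, $T\cup\{2\}$, $T\cup\{1,2\}$ with $T\subseteq\{3,\dots,n\}$. Each quadruple contains exactly one edge $\{S,S\cup\{1\}\}$ with $q(S)$ even. On the quadruple, $\sigma$ is a transposition that exchanges one end of this edge with a third point of the same block. Call these three points the triple of $S$. For $\cS\in\mathfrak S$, the element $(\sigma\rho_\cS)^2$ is a 3-cycle on the triple of each $S\in\cS$, and is trivial elsewhere.

Suppose $\pi\in G$ is a product of 3-cycles, one on the triple of each member of a family $\cT$. Conjugation by $\rho_\cS$ inverts those indexed by $\cS$ and leaves the others unchanged. So $\pi^{-1}\rho_\cS\pi\rho_\cS$ and $\pi\rho_\cS\pi\rho_\cS$ are elements of the same kind, for the families $\cT\cap\cS$ and $\cT\setminus\cS$ respectively. We start from the family $\cS_\mu$ containing $S_*$. By the claim, repeating these operations cuts it down to $\{S_*\}$.
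\end{proof}

The maximal sets $\CC$ with $|\CC|\geq3$ and $\Alt(\CC)\leq G$ are pairwise disjoint and are permuted by $G$. Let $\CC_+\subseteq\Omega_+$ and $\CC_-\subseteq\Omega_-$ be the ones containing $\BB_0$ and $\BB_{-1}$.

\begin{corollary}\label{cor:C}
Each of $\CC_\pm$ is a union of blocks, and is preserved by every element of $G$ that preserves the sizes $|A|$.
\end{corollary}

\begin{proof}
An element of $G$ preserves $\CC_\pm$ as soon as it maps one point of $\CC_\pm$ into $\CC_\pm$. This applies to $S_n$ and to the $\rho_{\cS_\mu}$, which gives the first claim. An element preserving sizes fixes $\emptyset\in\BB_0$. It also permutes the singletons in $\Omega_-$, all of which lie in $\BB_{-1}$.
\end{proof}

\subsection{Partial traces at weak coupling}

Let $\CC$ be either of $\CC_\pm$. From here on $E_A$ and $\psi_A$ refer to $g=1$, $J=t$, and $W_{AA'}$ denotes the matrix elements of an operator $W$ in the basis $(\psi_A)$. The idea is that sums of levels over $\CC$ must behave like traces of polynomial matrices.

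\begin{lemma}\label{lem:sumrule}
There is an operator $W(t)$, analytic at $0$, Hermitian for real $t$ and commuting with $R$, such that:
\begin{enumerate}
\item $W=-t\sum_jX_jX_{j+1}+O(t^2)$;
\item $W_{AA'}=O(t^{r-1})$ whenever $|A|=|A'|$ and $|A\setminus A'|=r\geq1$;
\item for every $p$,
\begin{equation}\label{eq:sumrule}
\sum_{\substack{A\in\CC,\ A'\notin\CC\\|A|=|A'|=p}}\frac{|W_{AA'}|^2}{E_A-E_{A'}}=O(t^2).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider
\[ \tilde H(t,y)=-\sum_jX_j-t\sum_j(Z_j+yX_j)(Z_{j+1}+yX_{j+1})=H_0+yV_1+y^2V_2, \]
where $V_1=-t\sum(Z_jX_{j+1}+X_jZ_{j+1})$ is odd and $V_2=-t\sum X_jX_{j+1}$ is even. For real $y$, rotating all spins about the $Y$ axis turns $\tilde H$ into $H$ with
\[ J=t(1+y^2),\qquad g^2=\frac1{1+y^2},\qquad h^2=\frac{y^2}{1+y^2}. \]
The characteristic polynomials therefore agree for all complex $t$ and $y\neq\pm i$, and loops in $(t,y)$ give elements of $G$.

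Every eigenvalue of $\tilde H$ lies within $n|t|(1+|y|)^2$ of an eigenvalue $2p-n$ of the Hermitian matrix $-\sum X_j$. So loops in the connected domain $n|t|(1+|y|)^2<1$ preserve sizes, and hence preserve $\CC$. Let $\Lambda_p(t,y)$ be the sum of the continuations of the $E_A$ with $A\in\CC$ and $|A|=p$. It is single-valued and bounded off a proper analytic subset of this domain, so it extends holomorphically to the whole domain. The function $\Lambda_p(0,y)$ is constant. The function $\partial_t\Lambda_p(0,y)$ is entire and $O((1+|y|)^2)$, so it is a polynomial of degree at most $2$. Consequently the coefficient of $y^4$ satisfies
\begin{equation}\label{eq:y4}
[y^4]\Lambda_p=O(t^2).
\end{equation}

We compute this coefficient with a Schrieffer--Wolff transformation (see~\cite{BDL}). The map $\Gamma\mapsto[\sum X_j,\Gamma]$ is invertible on odd operators. By the implicit function theorem, near $(0,0)$ there is a unique small odd $\Gamma(t,y)$ for which $e^\Gamma\tilde He^{-\Gamma}$ is even, and it is holomorphic. By uniqueness, $\Gamma$ commutes with $R$, vanishes at $t=0$, and is an odd function of $y$. Writing $\Gamma=y\Gamma_1+O(y^3)$, we get
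\[ e^\Gamma\tilde He^{-\Gamma}=H_0+y^2W+y^4W'+O(y^6),\qquad[H_0,\Gamma_1]=V_1,\qquad W=V_2+\tfrac12[\Gamma_1,V_1]. \]
For real $t$, $\Gamma_1$ is anti-Hermitian and $W$ is Hermitian. To first order in $t$ the transformed operator is the even part $H_0+y^2V_2$ of $\tilde H$. This gives 1, and also $W'=O(t^2)$.

For fixed small $t>0$ the spectrum of $H_0$ is simple, and second order perturbation theory in $y^2$ gives
\[ [y^4]\Lambda_p=\sum_{A\in\CC,\,|A|=p}\Big(W'_{AA}+\sum_{A'\neq A}\frac{|W_{AA'}|^2}{E_A-E_{A'}}\Big). \]
The terms with $|A'|\neq p$ are $O(t^2)$, and those with $|A'|=p$ and $A'\in\CC$ cancel in pairs. So \eqref{eq:y4} gives 3.

To prove 2, write $\Gamma_1=\sum_{e\geq1}t^e\Gamma_{1,e}$. Then
\[ \Big[\sum X_j,\Gamma_{1,1}\Big]=-V_1/t,\qquad\Big[\sum X_j,\Gamma_{1,e}\Big]=-\Big[\sum Z_jZ_{j+1},\Gamma_{1,e-1}\Big]\quad(e\geq2). \]
Inverting the commutator with $\sum X_j$ does not enlarge supports. By induction, $\Gamma_{1,e}$ is a sum of odd operators each supported on at most $e+1$ consecutive sites. The coefficient of $t^e$ in $W$ is then a sum of even operators with such supports. Each of these is a polynomial of degree at most $2e+2$ in the $\alpha_j,\beta_j$, hence also in the $\tilde\alpha_k,\tilde\beta_k$. As $\tilde\alpha_k$ and $\tilde\beta_k$ change only the occupation of mode $k$, this coefficient contributes to $W_{AA'}$ only if $2r\leq2e+2$.
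\end{proof}

\subsection{Connecting blocks}

The leading part of \eqref{eq:sumrule} comes from exchanging two odd modes for two even ones. Call $I=\{k,l\}$, $k>l$, an \emph{odd pair} or an \emph{even pair} if both its elements are odd or both are even, and put
\[ w_I(x)=\varphi_k(x)\varphi_l(x+1)-\varphi_l(x)\varphi_k(x+1)\qquad(0\leq x\leq n). \]
This vanishes at $x=0$ and $x=n$. Let $\delta_0=1$ for even $n$ and $\delta_0=2$ for odd $n$. The following trigonometric facts are proved in the Appendix.

\begin{lemma}\label{lem:trig}
In the weak coupling limit, let $I$ range over odd pairs and $I'$ over even pairs.
\begin{enumerate}
\item If $n$ is even, $|A|=|A'|$, $|A\setminus A'|=3$ and $q(A)-q(A')=\pm4$, then $\delta(A,A')\leq2$.
\item If $\langle w_I,w_{I'}\rangle\neq0$, then $\delta(I,I')\leq\delta_0$.
\item The number $\displaystyle\gamma=\sum_{\delta(I,I')=\delta_0}\frac{\langle w_I,w_{I'}\rangle^2}{m_{\delta_0}(I)-m_{\delta_0}(I')}$ is not zero.
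\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
We must show that $\CC_\pm=\Omega_\pm$. We evaluate \eqref{eq:sumrule} up to errors $O(t^{3-\delta_0})$, which we call negligible. The right hand side is negligible.

Consider a nonzero term, and let $r=|A\setminus A'|$. The charges of $A$ and $A'$ have the same parity, and they differ because $\CC$ is a union of layers. As $W$ commutes with $R$, equation \eqref{eq:R} shows that $q(A)-q(A')$ is a nonzero multiple of $4$. Its absolute value is at most $2r$, so $r\geq2$. By Lemmas~\ref{lem:gaps} and~\ref{lem:sumrule}, the term is $O(t^{2r-2-\delta})$ with $\delta\leq r$. This is negligible for $r\geq4$. It is also negligible for $r=3$, where for even $n$ we use part 1 of Lemma~\ref{lem:trig}.

If $r=2$, then $\{A,A'\}=\{D\cup I,D\cup I'\}$ for an odd pair $I$, an even pair $I'$, and a set $D$ disjoint from both. We have $X_xX_{x+1}=1-2\nu_x-2\nu_{x+1}+4\nu_x\nu_{x+1}$, and only the last term connects Slater determinants that differ in two particles. The matrix element of $\nu_x\nu_{x+1}$ between them is $\pm w_I(x)w_{I'}(x)$, with a sign independent of $x$. Hence
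\[ |W_{AA'}|=4t\,|\langle w_I,w_{I'}\rangle|+O(t^2), \]
whatever $D$ is. The term is negligible if the inner product vanishes or if $\delta(I,I')<\delta_0$. By part 2 of Lemma~\ref{lem:trig}, only the terms with $\delta(I,I')=\delta_0$ remain.

Let $c(q)$ be $1$ if the layer of charge $q$ lies in $\CC$, and $0$ otherwise. The set $D$ is chosen from $a_0=\lceil n/2\rceil-2$ odd and $b_0=\lfloor n/2\rfloor-2$ even numbers. Put $\Delta(q)=c(q+2)-c(q-2)$ for $-b_0\leq q\leq a_0$. Up to negligible errors, the left hand side of \eqref{eq:sumrule} is
\[ \frac{16\gamma}{\kappa_{\delta_0}}\,t^{2-\delta_0}\sum_{a+b=p-2}\binom{a_0}a\binom{b_0}b\Delta(a-b). \]
Since $\gamma\neq0$, the last sum vanishes for every $p$.

We deduce by induction that $\Delta=0$. The case $p=2$ gives $\Delta(0)=0$. Let $1\leq m\leq a_0$, and suppose $\Delta(q)=0$ for $|q|<m$. The case $p=m+2$ gives
\[ \binom{a_0}m\Delta(m)+\binom{b_0}m\Delta(-m)=0. \]
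If $m>b_0$, the second term is absent. Otherwise we use that $\CC$ is a union of blocks: for odd $m$ we have $\Delta(m)=\Delta(m-1)=0$, and for even $m$ we have $\Delta(-m)=\Delta(1-m)=0$. In each case all terms vanish.

Thus $c$ has period $4$. As $\CC_+\supseteq\BB_0$ and $\CC_-\supseteq\BB_{-1}$, we conclude that $\CC_\pm=\Omega_\pm$.
\end{proof}

\section{Chains without resonances}

Call a nonzero integer vector $\ell$ a \emph{resonance} if $\sum\ell_iE_i=0$ and $\sum\ell_i=0$. Its \emph{order} is the sum of its positive entries. The $k$-th no-resonance condition holds exactly when there is no resonance of order at most $k$.

\subsection{Uniform fields}

\begin{theorem}\label{thm:main}
Let $n\geq8$, and let $g,h$ be real numbers that are algebraically independent over $\Q$. Then $H(1,g,h)$ has simple spectrum, and the following hold.
\begin{enumerate}
\item If $n$ is even, every rational linear relation among the eigenvalues is a multiple of $\Tr H=0$. In particular, $H$ is spectrally ergodic.
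\item If $n$ is odd, the rational linear relations are spanned by $\Tr P_+=0$ and $\Tr P_-=0$. The $k$-th no-resonance condition holds if and only if $k<2^{(n-1)/2}(2^{n-1}-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
First regard $J,g,h$ as variables. The extension $\C(J,g,h)/\C(J,g^2,h^2)$ is Galois of exponent $2$, so the Galois group of $\phi$ over $\C(J,g,h)$ contains the square of every element of $G$. By Theorem~\ref{thm:group} it contains $\Alt(\Omega_+)\times\Alt(\Omega_-)$. Setting $J=1$ does not change the group, because $\phi$ is homogeneous, and replacing $\C$ by $\Q$ can only enlarge it. The field generated by two algebraically independent numbers is isomorphic to the field of rational functions $\Q(g,h)$. So at the given couplings $\phi$ has simple roots and Theorem~\ref{thm:trace} applies.

Every rational relation therefore has the form $\ell_+\Tr P_++\ell_-\Tr P_-=0$. For even $n$, Lemma~\ref{lem:tr} forces $\ell_+=\ell_-$, and such a relation is never a resonance. For odd $n$ both traces vanish, and the resonances are the nonzero integer solutions of $\ell_+d_++\ell_-d_-=0$. Their orders are the multiples of $\operatorname{lcm}(d_+,d_-)$. With $m=2^{(n-1)/2}$ we have $d_\pm=m(m\pm1)$, so the least order is $m(m^2-1)$.
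\end{proof}

\subsection{A field at one end}

For odd $n$ the resonances above are present at all values of the couplings. A potential at a single site removes them.

\begin{theorem}\label{thm:boundary}
Let $n\geq8$, and let $g,h,b$ be algebraically independent real numbers. The characteristic polynomial of $H(1,g,h)-bZ_1$ has Galois group $S_{2^n}$ over $\Q(g,h,b)$, and this Hamiltonian is spectrally ergodic.
\end{theorem}

\begin{proof}
Consider the monodromy group in the variables $J,g,h,b$. Loops with $b=0$ give $\Alt(\Omega_+)\times\Alt(\Omega_-)$, as above, and also the transposition $\rho_{\cS_n}$.

Now fix a base point with $h=0$. Attach a spin $0$ with no field to spin $1$ by the term $-bZ_0Z_1$. The resulting free chain is the direct sum of the conjugate operators $H_0\pm bZ_1$. Its solution shows that the eigenvalues of $H_0-bZ_1$ are $\sum_k\pm\eps_k(b)$, where the $\eps_k(b)^2$ are the eigenvalues of $BB^T+b^2e_1e_1^T$. This is an identity of characteristic polynomials, so it persists for complex $b$.

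For real $b^2$ the last matrix is a Jacobi matrix, and its eigenvalues are simple. Its determinant is linear in $b^2$ with positive coefficients, so it has a simple zero at some $b_*$ on the positive imaginary axis. Along the segment from $0$ to $b_*$ all eigenvalues stay positive, except that the smallest vanishes at $b_*$. A loop that stays near this segment and encircles $b_*$ therefore changes the sign of $\eps_1$ alone. It exchanges $S$ and $S\cup\{1\}$ for \emph{every} $S\subseteq\{2,\dots,n\}$.

The image of $\Omega_+$ under this permutation meets both $\Omega_+$ and $\Omega_-$. So the group contains $\Alt(\Omega)$, and with the transposition it is $\Sym(\Omega)$. We pass to $\Q(g,h,b)$ as before. By Theorem~\ref{thm:trace} every rational relation has constant coefficients, so there is no resonance.
\end{proof}

\begin{corollary}\label{cor:rational}
For each $n\geq8$, the conclusions of Theorems~\ref{thm:main} and~\ref{thm:boundary} also hold for a dense set of rational couplings.
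\end{corollary}

\begin{proof}
By Hilbert's irreducibility theorem~\cite[Chapter 9]{Lang}, the rational specializations that keep the roots distinct and preserve the Galois group are dense in the real topology. The conclusions were deduced from the Galois group and Lemma~\ref{lem:tr} alone.
\end{proof}

\begin{corollary}\label{cor:family}
Let $n\geq8$. Let $\mathcal V$ be a real vector space of Hermitian operators containing $\sum Z_jZ_{j+1}$, $\sum X_j$, $\sum Z_j$ and, if $n$ is odd, $Z_1$. Then almost every member of $\mathcal V$ is spectrally ergodic.
\end{corollary}

\begin{proof}
We use the polynomial argument of~\cite{KLW,HH,LPC}. For a nonzero integer vector $\ell$ with sum $0$, the product of $\sum_i\ell_iE_{\pi(i)}$ over all permutations $\pi$ is a polynomial function on $\mathcal V$. By Theorem~\ref{thm:main} or~\ref{thm:boundary} it is not identically zero. There are only countably many $\ell$.
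\end{proof}

\section{Examples, consequences, and open questions}

\begin{example}
The numbers $e$ and $e^{\sqrt2}$ are algebraically independent by the Lindemann--Weierstrass theorem. Hence
\[ H=-\sum_{j=1}^{n-1}Z_jZ_{j+1}-e\sum_{j=1}^nX_j-e^{\sqrt2}\sum_{j=1}^nZ_j \]
has simple spectrum and non-degenerate gaps for every $n\geq8$, and is spectrally ergodic for every even $n\geq8$. Subtracting $e^{\sqrt3}Z_1$ makes it spectrally ergodic for every $n\geq8$. Nonzero rational multiples of these fields work equally well, so there are explicit examples arbitrarily close to any given couplings.
\end{example}

\begin{example}
Results that assume spectral ergodicity become unconditional for these chains. By Theorem 3 of~\cite{LPC}, if $H$ is spectrally ergodic and the fourth powers of the overlaps of $\psi$ with its eigenvectors have sum $e^{-\Omega(n)}$, then the robust circuit complexity of $e^{-itH}\psi$ is $e^{\Omega(n)}$ for all but a doubly exponentially small fraction of times. For any eigenbasis, the hypothesis on $\psi$ holds for all but an exponentially small fraction of product states~\cite{HH}. So exponential late-time complexity, proved in~\cite{LPC} for almost every local Hamiltonian, holds for the explicit spectrally ergodic chains above.
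\end{example}

\begin{example}
Every chain in Theorem~\ref{thm:main} reverses arbitrary many-body states with fidelity arbitrarily close to $1$. By Kronecker's theorem, $R$ is a limit of operators $e^{is}e^{-itH}$ provided that every resonance has even sum over the roots of $P_-$. For even $n$ there are no resonances, and for odd $n$ this sum is a multiple of the even number $d_-$. This is a many-body form of pretty good state transfer.
\end{example}

Several questions remain. We have not treated $n\leq7$. Our proof also needs open boundary conditions, since on a ring the free chain has degenerate spectrum; in particular it does not address the conjectures of~\cite{HH} on periodic chains. The rational couplings of Corollary~\ref{cor:rational} depend on $n$, and we do not know whether one rational pair $(g,h)$ works for all lengths. Finally, our results are qualitative. Good lower bounds on $|\sum\ell_iE_i|$ would turn the long-time statements above into statements about specified times.

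\section{Appendix}

It remains to prove Lemmas~\ref{lem:gaps} and~\ref{lem:trig}.

\begin{proof}[Proof of Lemma~\ref{lem:gaps}]
Put $c=(z+z^{-1})/2$ in \eqref{eq:secular}. In both limits $\eps^2=(1-tz)(1-t/z)$, and the branch belonging to $\eps_k$ satisfies
\[ z=\zeta\Big(\frac{1-tz}{1-t/z}\Big)^{\mu},\qquad\zeta=e^{i\theta_k}, \]
with $\mu=1/(2n+2)$ at weak coupling and $\mu=-1/(2n)$ at weak field. For $a=tz$, $b=t/z$, $\xi=t\zeta$ and $\xi'=t/\zeta$ this reads
\[ a=\xi\Big(\frac{1-a}{1-b}\Big)^\mu,\qquad b=\xi'\Big(\frac{1-b}{1-a}\Big)^\mu. \]
By the implicit function theorem, $\eps_k=\sqrt{(1-a)(1-b)}=F(\xi,\xi')$ for a symmetric convergent power series $F$ independent of $k$. Thus $\eps_k=\sum_jf_j(\cos\theta_k)t^j$ for polynomials $f_j$ of degree at most $j$. The degree equals $j$ if $[\xi^j]F(\xi,0)\neq0$. For $\xi'=0$ we have $b=0$, and Lagrange inversion gives
\[ [\xi^j]F(\xi,0)=-\frac1{2j}[a^{j-1}](1-a)^{j\mu-1/2}. \]
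For $1\leq j\leq n$ the exponent is negative, so this is not zero.

Let $r=|A\setminus A'|$. The numbers $\cos\theta_k$ are distinct, and by Newton's identities a set of $r$ numbers is determined by its first $r$ power sums. Hence $\delta\leq r$. The expansion follows, with $\kappa_\delta$ equal to twice the leading coefficient of $f_\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trig}]
For part 1, let $\ell=1_A-1_{A'}$ and suppose $\delta=3$. Then $\sum\ell_k\cos\theta_k=\sum\ell_k\cos2\theta_k=0$. As $N$ is odd, $\zeta=-e^{i\pi/N}$ is a primitive $N$-th root of unity, and the automorphism $\zeta\mapsto\zeta^2$ sends $\cos\theta_k$ to $(-1)^k\cos2\theta_k$. So $\sum\ell_k\cos2\theta_k$ vanishes over the odd $k$ and over the even $k$ separately. The numbers of odd elements in $A\setminus A'$ and $A'\setminus A$ are $3$ and $1$, or $2$ and $0$, in some order. So one of these two equations reads $\cos2\theta_k+\cos2\theta_l=0$. This would make the negative of an $N$-th root of unity another $N$-th root of unity, which is impossible.

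For parts 2 and 3, write an odd or even pair as $I=\{v+u,v-u\}$ with $1\leq u<v<N-u$. Its type is the parity of $u+v$. Put $s_u=\sin\theta_u$ and $\xi_u(x)=\sin((2x+1)\theta_u)$ for $0\leq x\leq n$. The product formulas give
\[ m_1(I)=2\cos\theta_u\cos\theta_v,\qquad w_I=\tfrac2N(s_v\xi_u-s_u\xi_v). \]
We have $s_{N-v}=s_v$ and $\xi_{N-v}=\xi_v$. The $\xi_u$ with $1\leq u\leq N/2$ are orthogonal, with squared norm $N/2$ for $u<N/2$ and $N$ for $u=N/2$. Call $u$ and $\min(v,N-v)$ the \emph{indices} of $I$. Then $\langle w_I,w_{I'}\rangle=0$ unless $I$ and $I'$ share an index.

\emph{Even $n$.} Put $x_u=(-1)^u\cos\theta_u$ for $1\leq u\leq n/2$. These are the numbers $\cos(2\pi j/N)$, $1\leq j\leq n/2$, and their absolute values are distinct and nonzero. Each set of indices $\{u,v\}$ belongs to one even pair, with $m_1=2x_ux_v$, and to one odd pair, with $m_1=-2x_ux_v$. If $I$ and $I'$ have indices $\{u,v\}$ and $\{u,v'\}$, then $m_1(I)-m_1(I')=-2x_u(x_v+x_{v'})\neq0$. This proves part 2. With $a_u=s_u^2=1-x_u^2$, it also shows that $\gamma$ is a nonzero multiple of
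\[ \gamma'=\sum_{u<v}\frac{(a_u+a_v)^2}{2x_ux_v}+\sum_{u,v,v'\text{ distinct}}\frac{a_va_{v'}}{x_u(x_v+x_{v'})}. \]
If the second sum is extended to all triples, the added terms total
\[ \sum_{u\neq v}\frac{a_v^2}{2x_ux_v}+\sum_{u\neq v}\frac{a_ua_v}{x_ux_v}+\sum_u\frac{a_u^2}{2x_u^2}. \]
So, with $f(x)=\sum_ua_u/(x+x_u)$,
\[ \gamma'=\Big(\sum_u\frac1{x_u}\Big)\sum_va_vf(x_v)-\frac12f(0)^2. \]
The product $\prod_{j\bmod N}(x+\cos(2\pi j/N))$ is proportional to $T_N(x)+1$. Taking its logarithmic derivative gives
\[ f(x)=\frac12\sum_{j\bmod N}\frac{1-\cos^2(2\pi j/N)}{x+\cos(2\pi j/N)}=\frac{Nx}2+\frac{(1-x^2)T_N'(x)}{2(T_N(x)+1)}. \]
Hence $f(0)=\pm N/2$. Also $f(x_v)=Nx_v/2$, because $T_N(x_v)=1$ and $T_N'(x_v)=0$. Since $N>3$, we have $\sum_v(x_v-x_v^3)=0$. Therefore $\gamma'=-N^2/8\neq0$.

\emph{Odd $n$.} Part 2 is contained in Lemma~\ref{lem:gaps}. Let $L=N/2$, and suppose that $I,I'$ share an index and $m_1(I)=m_1(I')$. If the shared index is less than $L$, its cosine is nonzero, so the other indices agree too. As $N$ is even, $I$ and $I'$ then have the same type, a contradiction. So the pairs contributing to $\gamma$ are $I=\{L\pm u\}$ and $I'=\{L\pm u'\}$, where $0<u,u'<L$, $u\not\equiv L$ and $u'\equiv L\pmod2$. For these $m_1=0$, $m_2(I)=2s_u^2$ and $\langle w_I,w_{I'}\rangle=4s_us_{u'}/N$. Put $y_u=\cos(u\pi/L)=1-2s_u^2$. Then $\gamma$ is a positive multiple of
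\[ \sum_{u'}s_{u'}^2\sum_u\frac{s_u^2}{s_u^2-s_{u'}^2}=\sum_{u'}s_{u'}^2\sum_u\Big(1+\frac{1-y_{u'}}{y_{u'}-y_u}\Big). \]
Extend the inner sum to the $L$ residues $u$ modulo $2L$ with $u\not\equiv L\pmod 2$. This doubles it, since the summand vanishes at $u=0$. The product of $y-y_u$ over these residues is proportional to $T_L(y)+(-1)^L$, which is nonzero and has zero derivative at $y_{u'}$. So the extended sum equals $L$, and $\gamma>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} C. M. Bender and T. T. Wu. Anharmonic oscillator. \emph{Phys. Rev.} 184 (1969), 1231--1260.

\bibitem{BDL} S. Bravyi, D. P. DiVincenzo and D. Loss. Schrieffer--Wolff transformation for quantum many-body systems. \emph{Ann. Phys.} 326 (2011), 2793--2826.

\bibitem{Chiba} Y. Chiba. Proof of absence of local conserved quantities in the mixed-field Ising chain. \emph{Phys. Rev. B} 109 (2024), 035123.

\bibitem{EKL} O. Eisenberg, M. Kempton and G. Lippner. Pretty good quantum state transfer in asymmetric graphs via potential. \emph{Discrete Math.} 342 (2019).

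\bibitem{Harris} J. Harris. Galois groups of enumerative problems. \emph{Duke Math. J.} 46 (1979), 685--724.

\bibitem{HB} R. A. Henry and M. T. Batchelor. Exceptional points in the Baxter--Fendley free parafermion model. arXiv:2301.11031.

\bibitem{Huang} Y. Huang. Extensive entropy from unitary evolution. arXiv:2104.02053.

\bibitem{HH} Y. Huang and A. W. Harrow. Instability of localization in translation-invariant systems. arXiv:1907.13392.

\bibitem{KLW} J. P. Keating, N. Linden and H. J. Wells. Spectra and eigenstates of spin chain Hamiltonians. \emph{Comm. Math. Phys.} 338 (2015), 81--102.

\bibitem{KLY} M. Kempton, G. Lippner and S.-T. Yau. Pretty good quantum state transfer in symmetric spin networks via magnetic field. \emph{Quantum Inf. Process.} 16 (2017), 210.

\bibitem{Lang} S. Lang. \emph{Fundamentals of Diophantine Geometry}. Springer, 1983.

\bibitem{LPC} W. Lee, S. Pilatowsky-Cameo and S. Choi. Sustained growth of quantum circuit complexity in many-body Hamiltonian dynamics. arXiv:2609.26885.

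\bibitem{LSM} E. Lieb, T. Schultz and D. Mattis. Two soluble models of an antiferromagnetic chain. \emph{Ann. Phys.} 16 (1961), 407--466.

\bibitem{LPSW} N. Linden, S. Popescu, A. J. Short and A. Winter. Quantum mechanical evolution towards thermal equilibrium. \emph{Phys. Rev. E} 79 (2009), 061103.

\bibitem{Mark} D. K. Mark, F. Surace, A. Elben, A. L. Shaw, J. Choi, G. Refael, M. Endres and S. Choi. Maximum entropy principle in deep thermalization and in Hilbert-space ergodicity. \emph{Phys. Rev. X} 14 (2024), 041051.

\bibitem{vN} J. von Neumann. Beweis des Ergodensatzes und des $H$-Theorems in der neuen Mechanik. \emph{Z. Phys.} 57 (1929), 30--70.

\bibitem{Pfeuty} P. Pfeuty. The one-dimensional Ising model with a transverse field. \emph{Ann. Phys.} 57 (1970), 79--90.

\bibitem{Reimann} P. Reimann. Foundation of statistical mechanics under experimentally realistic conditions. \emph{Phys. Rev. Lett.} 101 (2008), 190403.

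\bibitem{RP} J. Riddell and N. Pagliaroli. No-resonance conditions, random matrices, and quantum chaotic models. arXiv:2307.05417.

\bibitem{ST} N. Shiraishi and H. Tasaki. Nature abhors a vacuum: a simple rigorous example of thermalization in an isolated macroscopic quantum system. arXiv:2310.18880.

\end{thebibliography}

\end{document}
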